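# Finite Dimensional Modular Lie Superalgebras with Arbitrary Cartan Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite dimensional contragredient Lie superalgebras $\mathfrak g(A,I)$ are classified over every field of positive characteristic, with no assumption on the matrix $A$. For indecomposable $A$, the list that Bouarroudj, Grozman and Leites obtained by computer under conjectural hypotheses is proved to be complete. The condition $A_{ij}=0\Leftrightarrow A_{ji}=0$ is then removed. Apart from adjoining zero rows, the further examples are assembled from one series and nine matrices. The completeness proof involves no computer search.

## 1 Introduction

Throughout, $\mathbb K$ is any field of characteristic $p>0$. An $n\times n$ matrix $A$ over $\mathbb K$ and a vector of parities $I\in(\mathbb Z/2)^n$ define a Lie superalgebra $\mathfrak g(A,I)$, see Section 2. Two pairs $(A,I)$ are *equivalent* if they differ by a renumbering of the indices and a rescaling of the rows. The *graph* of $A$ has an arrow $i\to j$ whenever $i\ne j$ and $A_{ij}\neq0$.

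Bouarroudj, Grozman and Leites [BGL] listed the finite dimensional $\mathfrak g(A,I)$ for which the graph is connected and $A_{ij}=0\Leftrightarrow A_{ji}=0$. The completeness of their list rests on a computer search and on two conjectures [BGL, §§9.2, 9.3]. The first is that an algebra whose dimension passes a certain cutoff is infinite dimensional. The second is that a finite dimensional superalgebra has a Dynkin diagram with just one odd node.

### 1.1 Main results

1. We prove unconditionally that the list of [BGL] is complete, assuming only that the graph of $A$ is strongly connected.
2. We extend the classification to all matrices.

We use the names of [BGL], and do not distinguish between $\mathfrak{sl}$ and $\mathfrak{gl}$.

**Theorem 1.1** (Sections 2–7). *Let $n\ge2$, and let the graph of $A$ be strongly connected. Then $\dim\mathfrak g(A,I)<\infty$ if and only if $(A,I)$ is obtained, by reflections and equivalence, from a Cartan matrix of one of the following.*

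1. *For $p>2$: the Lie algebras of types $A_n,B_n,C_n,D_n,E_6,E_7,E_8,F_4$, and the superalgebras $\mathfrak{gl}(m|k)$, $\mathfrak{osp}(m|2k)$, $\mathfrak{osp}(4|2;a)$.*
2. *For $p>3$, in addition: $G_2$, $\mathfrak{ag}(2)$, $\mathfrak{ab}(3)$.*
3. *For $p=5$, in addition: $\mathfrak{brj}(2;5)$, $\mathfrak{el}(5;5)$.*
4. *For $p=3$, in addition: $\mathfrak{br}(2,a)$, $\mathfrak{br}(2)$, $\mathfrak{br}(3)$, $\mathfrak{brj}(2;3)$, $\mathfrak{el}(5;3)$, and $\mathfrak g(1,6)$, $\mathfrak g(2,3)$, $\mathfrak g(3,3)$, $\mathfrak g(4,3)$, $\mathfrak g(8,3)$, $\mathfrak g(2,6)$, $\mathfrak g(3,6)$, $\mathfrak g(4,6)$, $\mathfrak g(6,6)$, $\mathfrak g(8,6)$.*
5. *For $p=2$, with arbitrary $I$: types $A_n,D_n,E_6,E_7,E_8$; type $B_n$, with the row of the short root halved before reduction; $\mathfrak{wk}(3;a)$ and $\mathfrak{wk}(4;a)$.*

A strongly connected component $J$ of the graph is *terminal* if no arrow leaves it. Let $\tilde J\supset J$ be the set of indices from which $J$ can be reached. We write $A_J$ for the principal submatrix on $J$, taken with its parities.

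**Theorem 1.2** (Section 8). *Let $(A,I)$ be arbitrary.*

1. *Deleting a zero row, together with the column of the same index, does not affect whether $\mathfrak g(A,I)$ is finite dimensional.*
2. *Suppose $A$ has no zero rows. Then $\dim\mathfrak g(A,I)<\infty$ if and only if, for every terminal component $J$, the matrix $A_{\tilde J}$ has size $1$, or is listed in Theorem 1.1, or is equivalent to one of the matrices below.*

*For $p>2$, a diagonal entry $2$ marks an even generator, and $0$ or $1$ marks an odd one. For every $p>2$ we have*
$$\begin{pmatrix}2&-1&0\\0&0&-1\\0&-1&2\end{pmatrix}.\tag{1.1}$$
*For $p=3$ we also have*
$$\begin{pmatrix}2&-1\\0&2\end{pmatrix},\quad
\begin{pmatrix}2&-1&0\\0&2&-1\\0&-1&0\end{pmatrix},\quad
\begin{pmatrix}2&-1&0\\0&0&-1\\0&-1&0\end{pmatrix},\quad
\begin{pmatrix}2&-1&0\\0&0&-1\\0&-1&1\end{pmatrix},\tag{1.2}$$
$$\begin{pmatrix}2&-1&0&0\\0&0&-1&0\\0&-1&2&-1\\0&0&-1&2\end{pmatrix},\quad
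\begin{pmatrix}2&-1&0&0\\0&0&-1&0\\0&-1&2&-2\\0&0&-1&2\end{pmatrix}.\tag{1.3}$$
*For $p=2$, with arbitrary parities, we have the Cartan matrices of types $C_m$ $(m\ge3)$ and $F_4$ reduced modulo $2$, and*
$$\begin{pmatrix}1&1&0\\0&0&1\\0&1&0\end{pmatrix}.\tag{1.4}$$

**Remarks.** 1) In Theorem 1.1 the dimension is $O(n^2)$. No polynomial bound holds in general. For $p>2$ and $I=0$, let the only nonzero entries be $A_{ii}=2$ and $A_{in}=-1$ for $i<n$. Then the module $V_n$ of Section 8 has dimension $2^{n-1}$.

2) The matrices (1.1)–(1.3) are degenerations of Cartan matrices of $\mathfrak{osp}(4|2;a)$, $G_2$, $\mathfrak{ag}(2)$ and $\mathfrak{ab}(3)$. The reduction of $F_4$ occurs in [BGL, §15]. The point of Theorem 1.2 is that there are no other building blocks.

### 1.2 Related results

We take two facts from [BGL], neither of which depends on its conjectures.

* The algebras in Theorem 1.1 are finite dimensional [BGL, §§9.1, 10–13]. See also the root tables in [BLLS] and the constructions in [CE, Kan]. This is the "if" part of Theorem 1.1.
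* The superalgebras $\mathfrak g(2,3)$, $\mathfrak g(3,3)$, $\mathfrak g(2,6)$ have exactly the Cartan matrices listed in [BGL, §12.1]. We use this only in Lemma 8.2.

We also use the classical theory of root systems, with the numbering of [Bou].

Lie algebras with indecomposable Cartan matrix were treated by Weisfeiler and Kac [WK], with a correction by Skryabin [Sk]. Our proof does not rely on their classification. In characteristic $0$, Hoyt and Serganova [HS] treated general matrices; locating simple even roots by odd reflections, as in Section 7, is their method.

The reflections of Section 3 are known [HY, AA, APS, Le]. Lemma 2.2 explains an observation of [BGL] by the construction used in [BLLSh]. Lemma 3.3 has an analog in Heckenberger's work on Nichols algebras [H], and Lemma 3.5 is an analog of a theorem of Borel and de Siebenthal. The integer sequences of Section 4 come from [CH, HW].

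## 2 What $\mathfrak g(A,I)$ is

### 2.1 Generators and relations

Let $Q=\bigoplus\mathbb Z\alpha_i$. The Lie superalgebra $\mathfrak g=\mathfrak g(A,I)=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ is $Q$-graded. It is generated by a finite dimensional commutative subalgebra $\mathfrak h=\mathfrak g_0$ and by $\mathfrak h$-eigenvectors $e_i,f_i$ of degrees $\pm\alpha_i$, opposite weights and parity $I_i$. They satisfy
$$[e_i,f_j]=\delta_{ij}h_i,\qquad[h_i,e_j]=A_{ij}e_j,\qquad[h_i,f_j]=-A_{ij}f_j,\tag{2.1}$$
where the $h_i\in\mathfrak h$ are linearly independent. Every nonzero graded ideal is required to meet $\mathfrak h$. Equivalently:

$(*)$ no nonzero element of $\mathfrak n^+$ commutes with all the $f_i$, and no nonzero element of $\mathfrak n^-$ commutes with all the $e_i$.

The *roots* are the nonzero $\alpha\in Q$ with $\mathfrak g_\alpha\ne0$. They form a set $R$, and $R=-R$ by the Chevalley automorphism.

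**Lemma 2.1.** *Let $E_i,F_i,H_i$ be elements of a Lie superalgebra which satisfy (2.1), with the $E_i$ linearly independent. Let $P$ be a homogeneous Lie polynomial. If $P(E)=0$, then $P(e)=0$. The converse holds if no nonzero $P(E)$ of degree $\ge2$ commutes with all the $F_i$.*

*Proof.* If $\deg P\ge2$, then $[F_i,P(E)]=P_i(E)$, where $P_i$ has smaller degree and depends only on $P$, $A$ and $I$. Both claims follow by induction from $(*)$. ∎

### 2.2 Characteristic 2

For $p=2$, a Lie superalgebra also carries a squaring on its odd part, with $[x^2,y]=[x,[x,y]]$, see [BGL, §3].

**Lemma 2.2.** *If $p=2$, then $\dim\mathfrak g(A,I)<\infty$ if and only if $\dim\mathfrak g(A,0)<\infty$.*

*Proof.* Let $L$ be generated by $\mathfrak h,e_i,f_i$ under the bracket alone. It is a Lie algebra satisfying $(*)$, so $L=\mathfrak g(A,0)$. Let $\{x_k\}$ be a basis of its odd part. The space $L+\sum\mathbb Kx_k^2$ is closed under the bracket and the squaring, so it equals $\mathfrak g(A,I)$. ∎

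From now on we assume $I=0$ when $p=2$.

### 2.3 The invariant form

**Proposition 2.3.** *If $n\geq2$, the graph of $A$ is strongly connected and $\dim\mathfrak g<\infty$, then $A$ is symmetrizable.*

*Proof.* Let $S$ be the quotient of $\mathfrak n^-\oplus\operatorname{Span}(h_i)\oplus\mathfrak n^+$ by the central elements in $\operatorname{Span}(h_i)$. By $(*)$, a nonzero graded $\mathfrak g$-submodule of $S$ contains some $e_i$ or $f_i$. It then contains $h_i$, and hence $e_j,f_j$ for every arrow $i\to j$. So $S$ is simple as a graded module.

Let $\theta$ be a root of maximal height. Then $S$ is the graded simple module with a highest vector of degree $\theta$. Since $R=-R$, the same is true of $S^*$. Hence $S\simeq S^*$, and $S$ has a nondegenerate invariant form $\Phi$ of degree $0$. Put $d_i=\Phi(e_i,f_i)\ne0$. Then
$$A_{ji}d_i=\Phi([e_i,f_i],h_j)=\Phi(h_i,[e_j,f_j])=A_{ij}d_j,$$
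so the matrix $(A_{ij}/d_i)$ is symmetric. ∎

In Sections 3–7 we assume that $\dim\mathfrak g<\infty$, that $A$ is symmetric with connected graph, and that all $d_i=1$. Define a $\mathbb K$-valued form on $Q$ by $(\alpha_i,\alpha_j)=A_{ij}$, and write $\alpha^2=(\alpha,\alpha)$. This form may be rescaled. A root is *isotropic* if $\alpha^2=0$.

Let $\alpha=\sum m_i\alpha_i$, $x\in\mathfrak g_\alpha$ and $y\in\mathfrak g_{-\alpha}$. Invariance gives $[x,y]=\Phi(x,y)\sum m_ih_i$ in $S$. Thus
$$[x,y]\ \text{ acts on }\mathfrak g_\beta\text{ as the scalar }\Phi(x,y)\,(\alpha,\beta).\tag{2.2}$$

## 3 Dynkin diagrams and reflections

The *diagram* has the simple roots as nodes, each with its parity and its square. Two nodes are joined by an edge with *label* $(\alpha,\beta)$ if this number is nonzero. A diagram is *admissible* if its Lie superalgebra is finite dimensional. A *path* always means a path without chords.

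### 3.1 Reflections

For $i\ne j$, induction gives $[f_i,(\operatorname{ad}e_i)^me_j]=\pm c_m(\operatorname{ad}e_i)^{m-1}e_j$, where
$$c_m=mA_{ij}+\tbinom m2A_{ii}\quad(e_i\text{ even}),\qquad c_{2k}=kA_{ii},\quad c_{2k+1}=A_{ij}+kA_{ii}\quad(e_i\text{ odd}).\tag{3.1}$$
If $A_{ij}\neq0$, then $(*)$ shows that $(\operatorname{ad}e_i)^me_j$ first vanishes at the first $m\geq1$ with $c_m=0$.

For adjacent nodes, the *type of $\alpha$ towards $\beta$* is $t=-\alpha^2/(\alpha,\beta)$. We write it as $\bar t$ if $\alpha$ is odd. Let $B_{\alpha\beta}$ be the largest $m$ such that $\beta+m\alpha\in R$. It is $0$ for non-adjacent nodes. For adjacent nodes it is given by the following table, in which residues are represented in $\{1,\dots,p-1\}$.

| | $t=0$ | $t\in\mathbb F_p^\times$ | $t\notin\mathbb F_p$ |
|---|---|---|---|
| $p>2$, $\alpha$ even | $p-1$ | the residue of $2/t$ | $p-1$ |
| $p>2$, $\alpha$ odd | $1$ | twice the residue of $1/t$ | $2p-1$ |
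| $p=2$ | $1$ | $2$ | $3$ |

The *reflection in $\alpha$* replaces $\alpha$ by $-\alpha$ and every other node $\beta$ by $\beta+B_{\alpha\beta}\alpha$. A *base* is a set obtained from the simple roots by a sequence of reflections.

**Lemma 3.1.**

1. *Every base is a system of simple roots of $\mathfrak g$, with its Gram matrix as Cartan matrix. Its diagram is connected.*
2. *Every chamber of the arrangement $\{\alpha^\perp\}_{\alpha\in R}$ in $\operatorname{Hom}(Q,\mathbb R)$ is the positive chamber of a base.*
3. *Every root either belongs to a base or is twice a non-isotropic odd root. Conversely, twice a non-isotropic odd root is a root. All root spaces have dimension $1$.*
4. *Let $\Sigma\subset R$ be linearly independent. Suppose that every root in its real span is a non-negative or non-positive integer combination of $\Sigma$. Then $\Sigma$ lies in a base.*

*Proof.* 1) No difference of two reflected nodes is a root. By (2.2), suitable root vectors therefore satisfy (2.1) for the new Gram matrix. By (3.1), they generate $\mathfrak g$ together with $\mathfrak h$. The condition on graded ideals is unchanged. Neighbors of $\alpha$ remain its neighbors, and the edges at non-neighbors are unchanged, so the diagram stays connected.

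2) The reflection in $\alpha$ changes the sign of the multiples of $\alpha$ only. So it crosses the wall $\alpha^\perp$, and any chamber can be reached by such crossings.

3) By 2), every root is a positive multiple of a node of some base. The subalgebra generated by $e_i$ is spanned by $e_i$ and $[e_i,e_i]$. By $(*)$, the latter is nonzero exactly when $e_i$ is odd and $A_{ii}\ne0$.

4) Take a functional which vanishes on exactly the roots in the span of $\Sigma$. Perturb it slightly so that it becomes positive on $\Sigma$, and apply 2). ∎

### 3.2 Subsystems

A *$\pi$-system* is a linearly independent set of roots no difference of which is a root. For example, positive roots with disjoint supports form a $\pi$-system. The following is immediate from (2.2) and Lemma 2.1.

**Lemma 3.2.** *The diagram of a $\pi$-system is admissible, and the roots of the corresponding Lie superalgebra are roots of $\mathfrak g$.*

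In particular, the sum of the nodes of a path is a root. So a path may be contracted to a single node.

**Lemma 3.3.** *In an admissible diagram, the labels of a triangle add up to zero, and there are no chordless cycles of length $\ge4$.*

*Proof.* Let $\alpha_1,\alpha_2,\alpha_3$ form a triangle with $a=A_{23}$, $b=A_{13}$, $c=A_{12}$. The vectors $[e_1,[e_2,e_3]]$ and $[e_2,[e_1,e_3]]$ are linearly dependent by Lemma 3.1. Apply $\operatorname{ad}f_1$ and $\operatorname{ad}f_2$ to both. The resulting $2\times2$ determinant is, up to sign,
$$(b+c)(a+c)-ab=c(a+b+c).$$
Hence $a+b+c=0$.

A longer cycle contracts to a cycle $\alpha_1,\dots,\alpha_4$. Put $w_i=[e_i,[e_{i+1},[e_{i+2},e_{i+3}]]]$, with indices modulo $4$. Then $[f_{i+1},w_i]\ne0$, whereas $[f_{i+2},w_i]=0$ because $\alpha_{i+1}+\alpha_{i+3}\notin R$. So $w_1$ and $w_2$ are independent vectors of the same degree, contrary to Lemma 3.1. ∎

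Call a node *regular* if the linear map of $Q$ defined by its reflection preserves the form and the parity. This map then preserves $R$. For $p>2$, a node is regular if all its types lie in $\mathbb F_p^\times$.

**Lemma 3.4.** *If all nodes are regular, the numbers $-B_{\alpha\beta}$ are the off-diagonal entries of a Cartan matrix of finite type.*

*Proof.* The Weyl group of this generalized Cartan matrix permutes the finite spanning set $R$, so it is finite. Apply [K, Proposition 4.9]. ∎

### 3.3 One odd node suffices

The next lemma, applied to the parity, proves the Hypothesis of [BGL, §9.3].

**Lemma 3.5.** *For every nonzero homomorphism $\chi:Q\to\mathbb Z/2$, there is a base with exactly one node on which $\chi\neq0$.*

*Proof.* Among the lifts $\varphi:Q\to\mathbb Z$ of $\chi$, choose one that minimizes $\sum_{\alpha\in R}|\varphi(\alpha)|$. Choose a base on which $\varphi\ge0$, and a node $\alpha_i$ with $\varphi(\alpha_i)\ge1$. Let $m_i$ be the $i$th coordinate.

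For a positive root $\alpha$ we have $0\le m_i(\alpha)\le\varphi(\alpha)$. Hence $|(\varphi-2m_i)(\alpha)|\le\varphi(\alpha)$, with strict inequality if $0<m_i(\alpha)<\varphi(\alpha)$. If $\varphi\ne m_i$, such a root exists: either $\alpha_i$ itself, or the sum of a path from $\alpha_i$ to another node on which $\varphi>0$. This contradicts minimality, so $\varphi=m_i$. ∎

## 4 The case of $2\times2$ Cartan matrices

**Proposition 4.1.** *The types of the two ends of an edge in an admissible diagram form one of the following pairs.*

| $p$ | Pairs of types | Algebra |
|---|---|---|
| $2$ | $(0,0)$; $(0,1)$ | $A_2$; $B_2$ |
| $>2$ | $(2,2)$; $(2,1)$; $(2,\bar1)$ | $A_2$; $B_2$; $\mathfrak{osp}(1\vert4)$ |
| $>2$ | $(\bar0,2)$, $(\bar0,\bar0)$ | $\mathfrak{gl}(2\vert1)$ |
| $>2$ | $(\bar0,1)$, $(\bar0,\bar1)$ | $\mathfrak{osp}(3\vert2)$ |
| $>3$ | $(2,2/3)$ | $G_2$ |
| $5$ | $(\bar0,4)$, $(\bar0,\bar3)$ | $\mathfrak{brj}(2;5)$ |
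| $3$ | $(2,t)$ with $t\ne1,2$ | $\mathfrak{br}(2,a)$, $\mathfrak{br}(2)$ |
| $3$ | $(\bar0,0)$, $(\bar0,\bar2)$, $(\bar1,0)$ | $\mathfrak{brj}(2;3)$ |

*Proof.* We may assume $n=2$. List the indivisible roots $\gamma_k$ in cyclic order. Then $\gamma_{k-1}+\gamma_{k+1}=b_k\gamma_k$, where $b_{k-1},b_k\ge1$ are the two numbers $B$ of the base $\{-\gamma_{k-1},\gamma_k\}$.

Not all $b_k$ can be $\ge2$, as one sees by taking the $\gamma_k$ of greatest Euclidean length. If $b_k=1$, deleting $\gamma_k$ gives a sequence of the same kind, with $b_{k\pm1}$ decreased by $1$. Hence $(b_k)$ contains $(1,1)$, $(1,2)$, $(2,1)$ or $(1,3,1)$: otherwise deleting all the $1$'s would leave only entries $\geq2$. So some base $\{\alpha,\beta\}$ has $B_{\beta\alpha}=1$ and $B_{\alpha\beta}\le3$.

Let $p=2$. Then $\beta$ is isotropic. If $B_{\alpha\beta}=3$, then $\beta+3\alpha$ is not isotropic, so the pattern $(1,3,1)$ is impossible. This leaves $(0,0)$ and $(0,1)$, which are stable under reflections.

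Let $p>2$. Then $\beta$ has type $2$ or $\bar0$. The type of $\alpha$ is $2$, $\bar0$, $1$ or $\bar1$; or $2/3$, with $p>3$; or any even type, with $p=3$. Reflections act on the types as follows.

* At a regular node, nothing changes.
* At a node of type $\bar0$, the other node changes parity, and its type $s$ becomes $2-s$.
* At any other node, of type $t$, we have $B\equiv-1 \pmod p$, and
$$(t,s)\longmapsto\Bigl(-\frac t{1+t},\,-\frac{s+t+2}{1+t}\Bigr).\tag{4.1}$$

These rules give the table, once we exclude two cases.

The pair $(\bar0,2/3)$ reflects to $(\bar0,\overline{4/3})$. So $(b_k)$ has period $(3,1,2m,1)$, where $4m\equiv3\pmod p$. Deleting the $1$'s gives the period $(1,2m-2)$. If $m\ge3$, a second deletion leaves only entries $\geq 2$. Hence $m\le2$, which forces $p=5$.

Now let $p=3$, and consider $(\bar0,t)$ with $t\notin\mathbb F_3$ even. The first reflection, with $B=1$, gives an odd node of type $2-t$. The second, with $B=5$, gives an even and an odd node whose types lie outside $\mathbb F_3$ and add up to $-2$, by (4.1). The third, with $B=2$, gives $(\bar0,t')$ with $t'\notin\mathbb F_3$ even. So $(b_k)$ has period $(1,5,2)$. Deletions give $(4,1)$ and then $(2)$, which is impossible. ∎

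## 5 The answer: The case where $p=2$

### 5.1 Diagrams with a non-isotropic node

Let $\beta$ be a node with $\beta^2=1$. We show, by induction on the distance from $\beta$, that all other nodes are isotropic and all labels are $1$.

Take a shortest path from $\beta$ to a node $\gamma$. By induction, its partial sums are roots with square $1$. Let $\gamma'$ be a neighbor of $\gamma$ outside the path. By Proposition 4.1, the product of $\gamma'$ with each partial sum is $0$ or $1$, and $\gamma'$ is isotropic if one of these products is nonzero. Hence $(\gamma,\gamma')=1$ and $\gamma'$ is isotropic.

It follows that all nodes are regular. Lemma 3.4 gives type $B_n$.

### 5.2 Diagrams with isotropic nodes only

If all labels are equal, all nodes are regular, and we get types $A$, $D$, $E$. Otherwise there are two edges $\alpha-\beta-\gamma$ with labels $a\ne b$. If they lie in a triangle, the reflection in $\beta$ removes the third edge. So we may assume they form a path. For $n=3$ this is $\mathfrak{wk}(3;a/b)$.

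The reflection in $\beta$ shows that $\delta=\alpha+2\beta+\gamma$ is a root. The roots $\alpha,\gamma,\delta$ form an orthogonal $\pi$-system.

**Lemma 5.1.** *Let a fourth node $\varepsilon$ be adjacent to this path, with products $x,y,z$ with $\alpha,\beta,\gamma$. Then exactly one of $x,z$ is nonzero. If $x\ne0$, then either $y=0$ and $x\in\{a,a+b\}$, or $(x,y)=(a+b,b)$.*

*Proof.* Lemma 3.3, applied to $\{\alpha+\beta,\beta+\gamma,\varepsilon\}$, gives
$$y=x,\quad\text{or}\quad y=z,\quad\text{or}\quad x+z=a+b.\tag{5.1}$$
This excludes $x=z=0$. In other words, no node is adjacent only to the middle of a path with two distinct labels.

If $xz\ne0$, Lemma 3.3 gives $x+a=y=z+b$, so $x\ne z$. Then $\delta$ is adjacent only to the middle of the path $\alpha-\varepsilon-\gamma$, which we have just excluded.

So let $x\ne0=z$. If $y\ne0$, then $y=a+x$, and (5.1) gives $(x,y)=(a+b,b)$. If $y=0$ and $x\ne a$, reflect in $\beta$. Apply the case just treated to the path $(-\beta)-(\alpha+\beta)-\varepsilon$ and the node $\beta+\gamma$. It gives $x=a+b$. ∎

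The three resulting diagrams are those of $\mathfrak{wk}(4;\cdot)$. They are related by reflections as follows. Start from a path $\gamma_1-\gamma_2-\gamma_3-\gamma_4$ with labels $(v,u,u)$, where $u\ne v$. The reflection in $\gamma_2$ gives the triangle with a tail. The subsequent reflection in $\gamma_1+\gamma_2$ gives the path with labels $(v,u+v,u)$.

It remains to show that no fifth node $\varepsilon$ is adjacent to the path $(v,u,u)$. Put $x_i=(\varepsilon,\gamma_i)$ and $\delta=\gamma_1+2\gamma_2+\gamma_3$. By Lemma 5.1 there are three cases.

*The case $x_3\ne0=x_1$.* Both $\gamma_3$ and $\delta$ are adjacent to $\gamma_4$ and to $\varepsilon$. Lemma 3.3 gives $x_4=u+x_3$. Then $\{\gamma_3+\gamma_4,\delta,\varepsilon\}$ is a triangle with labels $u,u,x_3$, contrary to the same lemma.

*The case $x_1\ne0=x_3$.* Here $x_1\in\{v,u+v\}$, and $x_4=0$ by Lemma 3.3. The $\pi$-system $\gamma_1-\varepsilon-\delta-\gamma_4-\gamma_3$ is a path with labels $(x_1,x_1,u,u)$, where $x_1\ne u$. Apply the same construction to this admissible path. We get a $\pi$-system with the same diagram, which spans a sublattice of index $2$. By Lemma 3.2, a finite set of roots then embeds in a proper subset of itself, which is absurd.

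*The case $x_1=x_2=x_3=0$.* The root $\delta$ is adjacent only to the middle of $\gamma_3-\gamma_4-\varepsilon$, so $x_4=u$. The reflections in $\gamma_2$ and $\gamma_1+\gamma_2$ give a path with labels $(v,u+v,u,u)$. This falls under the previous case.

Theorem 1.1 is proved for $p=2$.

## 6 The answer: Lie algebras for $p>2$

Call an edge *Brown* if $p=3$ and its types are $(2,t)$ with $t\ne1,2$. If an even diagram has no Brown edge, all its nodes are regular, and Lemma 3.4 gives a classical type.

So let $p=3$, and let $\{\alpha,\beta\}$ be a Brown edge, normalized by
$$\alpha^2=2,\qquad(\alpha,\beta)=-1,\qquad\beta^2=t\ne1,2.$$
Its positive roots are $\alpha,\ \beta,\ \alpha+\beta,\ \alpha+2\beta$, with squares $2,\ t,\ t,\ t+1$. For a third node $\gamma$, put $x=(\gamma,\alpha)$, $y=(\gamma,\beta)$ and $s=\gamma^2$. The products of $\gamma$ with these four roots are $x,\ y,\ x+y,\ x-y$.

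**Lemma 6.1.** *If $\gamma$ is even and adjacent to the edge, then $y=t=0$ and $x=s=\pm1$.*

*Proof.* By Proposition 4.1, two even members $\rho,\sigma$ of a $\pi$-system satisfy
$$(\rho,\sigma)\in\{0,\rho^2,\sigma^2\}.\tag{6.1}$$
Thus $x\in\{0,2,s\}$, both $y$ and $x+y$ lie in $\{0,t,s\}$, and $x-y\in\{0,t+1,s\}$.

Suppose $xy\ne0$. Lemma 3.3 gives $x+y=1$, whence $s=1$ and $y=t\ne0$. Then $x=1-t\notin\mathbb F_3$, a contradiction.

Suppose $x=0\ne y$. Then either $y=t=-s$ or $y=s=-t-1$. In the first case, the roots $\alpha+\beta$ and $\beta+2\gamma$ have squares $t,t$ and product $-1$. In the second case, the roots $\alpha+2\beta$ and $\gamma+2\beta$ have squares $t+1,\,1-t$ and product $-t-1$. Both cases contradict (6.1).

So $y=0$, and then $x=s$. If $s\ne2$, then $\gamma+2\alpha$ is a root with square $2s+2$, and its product with $\beta$ is $1$. Now (6.1) gives $s=1$. Thus $s=\pm\alpha^2$ in either case. The same argument, after the reflection in $\beta$, gives $s=\pm(t+1)$. Hence $t\in\mathbb F_3$, that is, $t=0$. ∎

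The two diagrams in Lemma 6.1 are those of $\mathfrak{br}(3)$. The reflection in $\beta$ interchanges them, so we may take $s=1$.

Lemmas 3.3, 3.4 and 6.1 show that an even admissible diagram has no cycles. Suppose a fourth even node $\varepsilon$ is adjacent to $\{\alpha,\beta,\gamma\}$. By Lemma 6.1 it is orthogonal to $\beta$. Consider the $\pi$-system
$$\gamma\ -\ (\alpha+2\beta)\ -\ (\gamma+2\alpha),$$
which is a path. The products of $\varepsilon$ with its nodes have the form $z,\ w,\ z+2w$, with $(z,w)\ne(0,0)$. At least two of them are nonzero, so we get a cycle. This contradiction proves Theorem 1.1 for Lie algebras.

## 7 The answer: Lie superalgebras for $p>2$

By Section 4 we may assume $n\ge3$. We also assume that there is an odd root.

### 7.1 Step 1: The even roots form a root system

**Lemma 7.1.** *If $p=3$, the diagram has no Brown edge and no edge of $\mathfrak{brj}(2;3)$.*

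*Proof.* We keep the notation of Section 6.

(a) *A Brown edge has no non-isotropic odd neighbor $\gamma$.* By Proposition 4.1, each of $x,y,x\pm y$ is $0$ or $-s$. This forces $y=0$ and $x=-s$. The same proposition now puts $2$, $t$ and $t+1$ in $\{0,2s\}$, which is impossible.

(b) *An edge of $\mathfrak{brj}(2;3)$ has no neighbor $\gamma$.* After reflections, the edge is $\{\nu,\beta\}$, with $\nu$ odd, $\beta$ even, both isotropic, and $(\nu,\beta)=-1$. If $\gamma$ is odd and isotropic, reflect in $\nu$ if $\gamma$ is adjacent to it, and in $\beta$ otherwise. The new third node, still called $\gamma$, is even or non-isotropic.

The odd roots $\mu=\nu+\beta$ and $\mu'=\nu+2\beta$ remain positive, and have squares $1$ and $2$. According to the sign of $\beta$, the pair $\{2\mu,\beta\}$ or $\{2\mu',-\beta\}$ is a Brown edge of positive roots adjacent to $\gamma$. By (a) and Lemma 6.1, $\gamma$ is even and orthogonal to $\beta$. So $(\gamma,\mu)=(\gamma,\mu')\ne0$. But Proposition 4.1 makes these products equal to $-\mu^2$ and $-\mu'^2$, which differ.

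(c) *A Brown edge has no isotropic odd neighbor $\gamma$.* If $t\notin\mathbb F_3$, Proposition 4.1 gives
$$x\in\mathbb F_3,\qquad y,\ x+y\in\mathbb F_3t,\qquad x-y\in\mathbb F_3(t+1).$$
Hence $x=y=0$. Let $t=0$. If $y\ne0$, the edge $\{\gamma,\beta\}$ contradicts (b). If $y=0$, reflect in $\gamma$; then the edge $\{\alpha+\gamma,\beta\}$ contradicts (b).

Finally, suppose there is a Brown edge. Contracting a shortest path to it from the nearest odd node gives an odd neighbor, contrary to (a) and (c). ∎

By Proposition 4.1, in every base all nodes other than the isotropic odd ones are now regular. So every even root $\gamma$ has $\gamma^2\ne0$ and defines a reflection $x\mapsto x-\langle x,\gamma^\vee\rangle\gamma$ of $Q$ which preserves $R$, the form and the parity. The integer $\langle x,\gamma^\vee\rangle$ reduces to $2(x,\gamma)/\gamma^2$ modulo $p$.

Thus the even roots form a reduced root system $R_{\bar0}$ in the usual sense. Moreover,
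$$\langle\beta,\gamma^\vee\rangle=-m,\quad\langle\gamma,\beta^\vee\rangle=-1\quad\Longrightarrow\quad\beta^2=m\gamma^2\ \text{ in }\mathbb K.\tag{7.1}$$

By Lemma 3.5, choose a base $\{\alpha_0\}\cup\Pi_0$ in which $\alpha_0$ is the only odd node. If $\alpha_0$ is not isotropic, all nodes are regular and every edge at $\alpha_0$ has types $(2,\bar1)$. Lemma 3.4 then gives $\mathfrak{osp}(1|2n)$. From now on $\alpha_0$ is isotropic.

### 7.2 Step 2: The list of diagrams

An *arm* is a connected component $X$ of $\Pi_0$, together with the dominant weight $\lambda$ defined by $\langle\lambda,\gamma^\vee\rangle=B_{\gamma\alpha_0}$ for $\gamma\in X$. We omit $\lambda$ if it is $\omega_1$. The diagram is determined by its arms and by the ratio of the squares of the nodes at which they are attached to $\alpha_0$.

**Proposition 7.2.** *The diagram is one of the following. In the series, $A_0$ means that the arm is absent. A number before a name is the number of the Cartan matrix in [BGL].*

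| $p$ | Arms | Ratio | Superalgebra |
|---|---|---|---|
| $>2$ | $A_r,\ A_l$ | $1:-1$ | $\mathfrak{gl}(r+1\vert l+1)$ |
| $>2$ | $B_r,\ A_l$ | $1:-1$ | $\mathfrak{osp}(2r+1\vert2l+2)$ |
| $>2$ | $(A_1,2\omega_1),\ A_l$ | $1:-2$ | $\mathfrak{osp}(3\vert2l+2)$ |
| $>2$ | $C_r,\ A_l$ | $1:-1$ | $\mathfrak{osp}(2l+2\vert2r)$ |
| $>2$ | $A_l,\ A_1$ | $1:-2$ | $\mathfrak{osp}(2l+2\vert2)$ |
| $>2$ | $D_r,\ A_l$ | $1:-1$ | $\mathfrak{osp}(2r\vert2l+2)$ |
| $>2$ | $A_1,\ A_1,\ A_l$ | $1:1:-1$ | $\mathfrak{osp}(4\vert2l+2)$ |
| $>2$ | $A_1,\ A_1$ | not $1:-1$ | $\mathfrak{osp}(4\vert2;a)$ |
| $>3$ | $G_2$; $(B_3,\omega_3)$ | | $1\mathfrak{ag}(2)$; $6\mathfrak{ab}(3)$ |
| $>3$ | $A_2,\ A_1$ | $2:-3$ | $3\mathfrak{ab}(3)$ |
| $>3$ | $C_2,\ A_1$ | $1:-3$ | $1\mathfrak{ab}(3)$ |
| $5$ | $(A_4,\omega_2)$; $(B_4,\omega_4)$ | | $5\mathfrak{el}(5;5)$; $7\mathfrak{el}(5;5)$ |
| $5$ | $C_2,\ A_2$ | $1:2$ | $3\mathfrak{el}(5;5)$ |
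| $3$ | $(A_2,2\omega_1)$ | | $2\mathfrak g(1,6)$ |
| $3$ | $(A_r,\omega_1+\omega_2)$, $r=2,3$ | | $1\mathfrak g(2,3)$; $7\mathfrak g(3,6)$ |
| $3$ | $(C_3,\omega_2)$; $(F_4,\omega_4)$ | | $1\mathfrak g(4,3)$; $1\mathfrak g(8,3)$ |
| $3$ | $(A_r,\omega_2)$, $r=4,5,6$ | | $3\mathfrak g(2,6)$; $3\mathfrak g(4,6)$; $8\mathfrak g(8,6)$ |
| $3$ | $(D_5,\omega_5)$; $E_6$ | | $7\mathfrak g(4,6)$; $3\mathfrak g(8,6)$ |
| $3$ | $(B_r,\omega_r)$, $r=3,4,5$ | | $1\mathfrak g(3,3)$; $2\mathfrak{el}(5;3)$; $21\mathfrak g(6,6)$ |
| $3$ | $A_r,\ A_2$, $r=2,3,4$ | $1:1$ | $5\mathfrak g(2,6)$; $5\mathfrak g(4,6)$; $6\mathfrak g(8,6)$ |
| $3$ | $(A_4,\omega_2),\ A_1$ | $1:-1$ | $17\mathfrak g(6,6)$ |
| $3$ | $(B_3,\omega_3),\ A_l$, $l=1,2$ | $1:-1$ | $13\mathfrak{el}(5;3)$; $19\mathfrak g(6,6)$ |
| $3$ | $A_2,\ A_1,\ A_1$ | $1:1:-1$ | $15\mathfrak{el}(5;3)$ |

The proof occupies the rest of this section.

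The *degree* of a root is its coefficient at $\alpha_0$. The simple roots of $R_{\bar0}$ are linearly independent and include $\Pi_0$. So if there are roots of degree $2$, there is exactly one further simple root $\delta$. It has two properties.

* $\Pi_0\cup\{\delta\}$ is a Dynkin diagram of finite type.
* Every root of degree $2$ is $\delta$ plus a non-negative combination of $\Pi_0$.

**Lemma 7.3.** *Let $\alpha_0,\alpha_1,\dots,\alpha_k$ $(k\ge0)$ be a path in which each $\alpha_i$, $i\geq1$, has type $2$ towards $\alpha_{i-1}$. Let $\beta,\gamma\in\Pi_0$ be orthogonal. Suppose that $\gamma$ extends the path at $\alpha_k$ and has type $2$ towards $\alpha_k$. Suppose that either $\beta$ does the same, or $k\geq2$, $\beta=\alpha_{k-1}$ and $\alpha_k^2=2\beta^2$. If $\beta^2+\gamma^2\ne0$, then*
$$\delta=2(\alpha_0+\dots+\alpha_k)+\beta+\gamma,\qquad\delta^2=-(\beta^2+\gamma^2).$$

*Proof.* The roots $\nu_i=\alpha_0+\dots+\alpha_i$ are odd and isotropic. Reflect successively in $\nu_0,\dots,\nu_{k-1}$. In the resulting base, $\nu_k$, $\beta$ and $\gamma$ are nodes, and both $\beta$ and $\gamma$ have type $2$ towards $\nu_k$.

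The reflection in $\nu_k$ gives the isotropic nodes $\nu_k+\beta$ and $\nu_k+\gamma$, whose product is $-(\beta^2+\gamma^2)/2\neq0$. The reflection in one of them makes their sum a node. These reflections do not change the set of positive even roots. Hence the sum is simple in $R_{\bar0}$. ∎

### 7.3 Step 3: Arms that are not minuscule

Let $\theta$ be the highest short root of an arm $X$, and put $\ell=\langle\lambda,\theta^\vee\rangle$. Suppose that $\lambda$ is not minuscule, that is, $\ell\ge2$. By Lemma 3.1(4), the roots $\alpha_0$ and $\theta$ lie in a common base, and there $\ell=B_{\theta\alpha_0}$. By Proposition 4.1, either $\ell=2$, or $\ell=3$ and $p=5$.

So $\mu=\alpha_0+\theta$ is an odd root with $\mu^2=(1-\ell)\theta^2\ne0$. The root $2\mu$ pairs evenly with every coroot. It is therefore a long root in a component of $R_{\bar0}$ of type $C_m$, $m\ge1$. Its coefficient at $\delta$ is $1$, so $\delta$ is the long simple root of that component.

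The other simple roots of the component form an arm $Y$ of type $A_{m-1}$, possibly empty, whose roots have square $2\mu^2$. On $Y$, the root $\mu$ is a weight of the standard module or of its dual. It pairs to zero with the coroots of every other arm. Since $\mu$ agrees with $\alpha_0$ on the arms other than $X$, there are no arms besides $X$ and $Y$.

*The case $X=Y=A_r$.* Here $\theta^2=2\mu^2$, so $(\ell,p)=(2,3)$ or $(3,5)$. Up to the symmetry of $X$, the weight $\lambda-\theta$ is a weight of the standard module. Thus $\lambda=\omega_2+\omega_r$ with $\ell=2$, or $\lambda=2\omega_1+\omega_r$ with $\ell=3$.

In the first case, Lemma 3.3 leaves $r=2,3$, which are in the table. In the second case, it excludes $r\geq3$. It also excludes $r=2$, because the labels of the triangle add up to $-2\theta^2$. Finally, $r=1$ would give $n=2$.

*The case $X\ne Y$.* Here $\lambda=\theta$, $\ell=2$ and $\delta=2\mu$.

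* For $X=A_r$ with $r\ge2$, Lemma 3.3 gives $r=2$ and $p=3$.
* For $X=D_r$, $E_r$, or $C_r$ with $r\geq4$, Lemma 7.3 gives $\delta$ an odd coefficient, which is impossible.
* The same happens for $X=C_3$ and $X=F_4$, unless $p=3$.

What remains is $A_1$, $B_r$, $G_2$, and, for $p=3$, also $A_2$, $C_3$, $F_4$. These are in the table.

Suppose $Y$ is not empty. Then it is attached at an end node $\gamma$, with $B_{\gamma\alpha_0}=1$ and $\gamma^2=-2\theta^2$. If $X\ne A_1$, let $\alpha_1\in X$ be a node adjacent to $\alpha_0$. Lemma 7.3 with $k=0$ forces $\alpha_1^2=-\gamma^2=2\theta^2$. This holds only for $X=B_r$. So we get $\mathfrak{osp}(2r+1|2l+2)$ with $r\geq1$.

### 7.4 Step 4: Minuscule arms

Now let all arms be minuscule. Each is attached at a single node, which has type $2$ towards $\alpha_0$. Call an arm *plain* if it is $A_r$, or $C_r$, or if $p=3$ and it is $(B_3,\omega_3)$. The other minuscule arms are simply laced or are of the form $(B_r,\omega_r)$.

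**A simply laced arm $X$ which is not plain.** Follow the path $\alpha_1,\dots,\alpha_k$ from the attached node to the first node with two further neighbors $\beta,\gamma$. Lemma 7.3 gives $\delta$, with $\delta^2=-2\alpha_1^2$. If $X$ has no other nodes, the arm is $D_{k+2}$.

Otherwise, $\delta$ is joined to every other node of $X$ that is adjacent to $\beta$ or $\gamma$, and to no further node of $X$. There are no cycles, so there is exactly one such node $\varepsilon$. We have $\langle\delta,\varepsilon^\vee\rangle=-1$. By (7.1), either the edge is simple and $p=3$, or it is double and $p=5$. We now require $X\cup\{\delta\}$ to be of finite type.

* For $p=5$ there is no branch node, so the arm is $(A_4,\omega_2)$.
* For $p=3$ and $k=1$, the arm is $(A_r,\omega_2)$, and $\delta$ is joined to its fourth node. So $4\le r\le6$.
* For $p=3$ and $k\ge2$, the node $\varepsilon$ is an end of $X$, and $k\le3$. So the arm is $(D_5,\omega_5)$ or $E_6$.

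Suppose another arm is attached at $\gamma'$. Then $\langle\delta,\gamma'^\vee\rangle=-2$, so $\delta$ and $\gamma'$ are joined by a double edge, and $\gamma'^2=-\alpha_1^2$. Hence there is only one other arm, and it is $A_l$. Moreover, either $X=D_r$, or $X\cup\{\delta\}$ is a simply laced path. In the latter case $p=3$, $X=(A_4,\omega_2)$ and $l=1$.

**An arm $(B_r,\omega_r)$ which is not plain.** Number its nodes $\alpha_1,\dots,\alpha_r$ starting from the short one, and normalize $\alpha_1^2=1$.

If $p>3$, Lemma 7.3 gives $\delta=2\alpha_0+3\alpha_1+2\alpha_2+\alpha_3$, with $\delta^2=-3$. For $r\ge4$, the root $\delta$ is joined to $\alpha_4$. This edge must be simple, and $\alpha_4$ cannot be a branch node. So $p=5$ and $r=4$.

If $p=3$ and $r\ge4$, replace $\alpha_1$ by $2\alpha_1+\alpha_2$. We get a $\pi$-system with the arm $(D_r,\omega_r)$. By the simply laced case, $r\le5$, and there is a root of degree $2$ and square $-4$.

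In both cases there is a root $\delta'$ of degree $2$, supported on $\alpha_0$ and this arm, whose square is not $-2$. Suppose another arm is attached at $\gamma'$. Then $\gamma'^2=-1$, since otherwise Lemma 7.3 would put $\gamma'$ in the support of $\delta$. But $\langle\delta',\gamma'^\vee\rangle=-2$ gives $\delta'^2=2\gamma'^2=-2$, a contradiction. So there is no other arm.

**All arms are plain.** A single plain arm is in the table. Let there be several arms $Y_i$, attached at nodes $\gamma_i$ with squares $c_i$. Let $\varepsilon_i$ be the second node of $Y_i$, if there is one.

If $c_i+c_j\ne0$, Lemma 7.3 gives $\delta=2\alpha_0+\gamma_i+\gamma_j$, with $\delta^2=-c_i-c_j$. So this happens for at most one pair, say $\{1,2\}$. Among any three arms it does happen, so there are at most three arms. The root $\delta$ is joined to $\varepsilon_1$ and $\varepsilon_2$, with $\langle\delta,\varepsilon_i^\vee\rangle=-1$, and to $\gamma_3$, with $\langle\delta,\gamma_3^\vee\rangle=-2$. It has no other neighbors in $\Pi_0$.

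(i) *Three arms.* Then $c_1=c_2=-c_3$ and $Y_3=A_l$. If $Y_1=Y_2=A_1$, we get $\mathfrak{osp}(4|2l+2)$. Otherwise we may assume that $\varepsilon_1$ exists. Then $\gamma_1,\varepsilon_1,\delta,\gamma_3$ must form a whole component, of type $B_4$. So the arms are $A_2,A_1,A_1$. The equation $c_1=\delta^2=-2c_1$ gives $p=3$.

(ii) *Two arms, $c_1+c_2\ne0$ and $Y_2=A_1$.* If $Y_1=A_1$, we get $\mathfrak{osp}(4|2;a)$. Otherwise $Y_1\cup\{\delta\}$ is connected, and there are three possibilities.

* It is simply laced. Then $Y_1=A_l$ and $c_2=-2c_1$.
* It is $B_3$, with $\delta$ short. Then $Y_1=A_2$ and $c_2=-3c_1/2$.
* It is $B_3$, with $\gamma_1$ short. Then $Y_1=C_2$ and $c_2=-3c_1$.

The last two require $p\ne3$.

(iii) *Two arms, $c_1+c_2\ne0$, and neither is $A_1$.* The diagram $\Pi_0\cup\{\delta\}$ is connected and contains the path $\gamma_1,\varepsilon_1,\delta,\varepsilon_2,\gamma_2$. If it is simply laced, then $c_1=c_2=\delta^2$, so $p=3$, and the arms are $A_r,A_2$ with $r\le4$. Otherwise it is $B_5$, say with $\gamma_1$ short. Then $2c_1=c_2=\delta^2$, so $p=5$, and the arms are $C_2,A_2$.

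(iv) *Two arms and $c_1+c_2=0$.* If both have type $A$, we get $\mathfrak{gl}$. Suppose $Y_1$ does not have type $A$. It has a long positive root $\theta'$ with $\langle\lambda,\theta'^\vee\rangle=1$ and $\theta'^2=2c_1=-2c_2$. Apply (ii) to the $\pi$-system $\{\alpha_0,\theta'\}\cup Y_2$. It shows that $Y_2=A_l$.

If $Y_1=C_r$, we get $\mathfrak{osp}(2l+2|2r)$. If $p=3$ and $Y_1=(B_3,\omega_3)$, replace $\gamma_1$ by $2\gamma_1+\varepsilon_1$. We get a $\pi$-system with arms $A_3,A_l$ and ratio $1:1$. By (iii), $l\le2$.

This proves Proposition 7.2 and completes the proof of Theorem 1.1. ∎

## 8 The answer: Arbitrary matrices

Now $A$ is arbitrary. Recall that $I=0$ if $p=2$.

### 8.1 The ideal of a terminal component

Fix a terminal component $J$. Let $\mathfrak l$ be the subalgebra generated by $\mathfrak h$ and the $e_i,f_i$ with $i\notin J$. The elements $h_j$, $j\in J$, commute with $\mathfrak l$.

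Let $N_J^\pm$ be the sum of the positive, respectively negative, root spaces whose degree involves $J$. The algebra $N^+_J$ is generated by the $\mathfrak l$-modules $V_j=U(\mathfrak l)e_j$, $j\in J$. Let $V_j^-=U(\mathfrak l)f_j$.

Since $h_j$ commutes with $\mathfrak l$, the element $f_j$ kills all homogeneous vectors of $V_j$ except the multiples of $e_j$. By $(*)$, the graded module $V_j$ is therefore simple, and so is $V_j^-$. Invariance gives $[V_j,V_j^-]=\mathbb Kh_j$, and this pairing is nondegenerate. Also $[V_j,V_{j'}^-]=0$ for $j\ne j'$. It follows that
$$\mathfrak i_J=N_J^-\oplus\operatorname{Span}(h_j\mid j\in J)\oplus N_J^+$$
is an ideal.

If the $V_j$ are finite dimensional, let $\hat A$ be the matrix obtained from $A_J$ by repeating the $j$th row and column $\dim V_j$ times. Give the copies the parities of a homogeneous basis of $V_j$.

**Lemma 8.1.** *We have $N_J^+\simeq\mathfrak n^+(\hat A)$.*

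*Proof.* Dual homogeneous bases $E_a,F_a$ of the $V_j$ and $V_j^-$ satisfy (2.1) for $\hat A$. Consider the elements of $N_J^+$ of degree $\ge2$ in the $E_a$ which commute with all the $F_a$. They form a graded $\mathfrak l$-module. A homogeneous element of minimal height in it commutes with all the $f_i$, so this module is zero by $(*)$. Apply Lemma 2.1. ∎

### 8.2 Zero rows

Suppose the $j$th row is zero, and take $J=\{j\}$. Then $h_j$ is central, and $(*)$ gives $N_J^+=V_j$. So it suffices to show that $\dim\mathfrak l<\infty$ implies $\dim V_j<\infty$.

Let $x\in\mathfrak l$ be an even positive root vector. For large $k$, the derivation $(\operatorname{ad}x)^{p^k}$ kills $\mathfrak l$. It is then an endomorphism of nonzero degree of the graded simple lowest weight module $V_j$, and hence is zero on $V_j$. By the Poincaré–Birkhoff–Witt theorem, $V_j$ is finite dimensional. This proves Theorem 1.2(1).

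### 8.3 Matrices without zero rows

Let $A$ have no zero rows. We claim that $\dim\mathfrak g<\infty$ if and only if $\dim\mathfrak i_J<\infty$ for all terminal $J$.

The kernel of the action of $\mathfrak g$ on $\bigoplus_J\mathfrak i_J$ is a graded ideal. If it is not contained in $\mathfrak h$, it contains some $e_i$ or $f_i$. Following the arrows, we find that it contains $h_j$ for some $j$ in a terminal component $J$. But $h_j$ acts nontrivially on $\mathfrak i_J$, since the $j$th row is nonzero. So the kernel lies in $\mathfrak h$, and the claim follows.

If $\tilde J=J$, then $\hat A=A_J$, and Theorem 1.1 applies unless $|J|=1$. Suppose $\tilde J\ne J$. Then some $\dim V_j\geq2$. So $\hat A$ has a strongly connected graph and has *twins*, that is, indices with equal columns and proportional rows. By Lemma 8.1, we need the admissible diagrams with twins.

**Lemma 8.2.** *For $p=2$, the twins in the diagrams of Theorem 1.1 are the two ends of the fork of $D_m$, $m\geq3$ (where $D_3=A_3$), and the three ends of $D_4$. For $p>2$, a diagram has at most one pair of twins, and they have the same parity. The pairs are:*

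* *the two odd ends of the path odd–even–odd of $\mathfrak{gl}(2|2)$;*
* *for $p=3$, the two nodes of $A_2$;*
* *for $p=3$, the nodes $1,2$ in the matrices 1), 2), 5) of $\mathfrak g(2,3)$;*
* *for $p=3$, the nodes $1,4$ in the matrices 5), 6) of $\mathfrak g(3,3)$.*

*Proof.* The difference of two twins lies in the radical of the form. Reflections preserve the determinant of the form.

Let $p=2$. The form of $\mathfrak{wk}(4;a)$ is nondegenerate. The diagrams of $\mathfrak{wk}(3;a)$ are triangles of isotropic nodes and paths with distinct labels, so they have no twins. Each of the other algebras has a single diagram, and the claim is read off from it.

Let $p>2$. The determinants of the matrices in Theorem 1.1 vanish only in type $A$, for $\mathfrak{gl}(m|k)$, and, if $p=3$, for $E_6$, $\mathfrak g(2,3)$, $\mathfrak g(3,3)$ and $\mathfrak g(2,6)$. The diagram $E_6$ has no twins.

In type $A$ and for $\mathfrak{gl}(m|k)$, all diagrams are paths, and the two labels at an odd inner node are opposite. A path with twins has two or three nodes. This gives the first two cases. The last two cases are read off from the $5+10+6$ matrices of the remaining three superalgebras in [BGL, §12.1]. ∎

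So exactly one $V_j$ has dimension greater than $1$. Either this dimension is $2$, or it is $3$, in which case $p=2$ and $A_J$ has type $A_2$. It remains to see how such a module can arise.

We write $e_iv$ for $[e_i,v]$ and put $v=e_j$. We use the following fact. Let $l\notin J$, and let $w\in V_j$ be a nonzero homogeneous vector whose degree does not involve $\alpha_l$. Then $f_le_lw=\pm h_lw$, so $e_lw\ne0$ whenever $h_lw\ne0$.

Suppose two indices $i,k\notin J$ have arrows to $j$. Then $v$, $e_iv$, $e_kv$ and $e_ke_iv$ are nonzero, the last because $f_ie_ke_iv=\pm A_{ij}e_kv$. This makes the dimension at least $4$. So there is just one arrow $i\to j$ entering $J$.

*Dimension $2$.* This happens exactly when no arrow enters $i$ and $e_i^2v=0$. For $p>2$, the twins have equal parity, so $e_i$ is even. By (3.1), the condition $e_i^2v=0$ means $A_{ii}=-2A_{ij}$, in every characteristic. The pairs of twins in Lemma 8.2 now give (1.1)–(1.3) for $p>2$, and the reduction of $C_m$ for $p=2$.

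*Dimension $3$, with $p=2$.* If $A_{ii}\ne0$, the basis of $V_j$ is $v,\ e_iv,\ e_i^2v$. This happens exactly when $A_{ii}=A_{ij}$ and no arrow enters $i$. We get (1.4).

If $A_{ii}=0$, there is exactly one arrow $k\to i$, and the basis is $v,\ e_iv,\ w=e_ke_iv$. The vector $w$ must be killed by all $e_l$ with $l\notin J$. The condition $e_kw=0$ means $A_{kk}=0$. The condition $e_iw=0$ means $A_{ik}=A_{ij}$, since $f_ie_iw=(A_{ij}+A_{ik})w$. The remaining conditions mean that no other arrow enters $k$. We get the reduction of $F_4$.

Conversely, for each of these matrices $A_{\tilde J}$, the same computation and $(*)$ show that $V_j$ has the stated dimension and that $\hat A$ is admissible. By Lemma 8.1, the ideal $\mathfrak i_J$ is then finite dimensional. Theorem 1.2 is proved. ∎
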